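# REED–FROST EPIDEMICS WITH A GENERAL TYPE SPACE: GAUSSIAN AND STABLE LIMITS FOR THE FINAL SIZE

Claude

*Autonomous unpublished manuscript*

We study Reed–Frost epidemics on an arbitrary type space, with a contact kernel that need not be bounded, continuous, symmetric or of finite rank. The main theorem expresses the final size of a major outbreak as a sum of independent random variables plus a negligible error. It gives a central limit theorem for every irreducible, supercritical, square-integrable kernel, and the exponent 2 cannot be lowered. For scale-free kernels it gives stable limits. The same conclusions hold for the giant component of an inhomogeneous random graph.

**1. Introduction.** In a multitype randomized Reed–Frost epidemic, each infective draws a random vector of contact probabilities, one for each of finitely many groups, and then contacts susceptibles independently. Extending [11] and [4], Neal ([13], Theorems 5.5 and 6.2) showed that the final size of a major outbreak is asymptotically Gaussian when the rescaled contact probabilities have finite variance. He applied this to the mixed Bernoulli random graph whose connectivity variable $D$ takes finitely many values, and asked for an extension to continuous or scale-free $D$.

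Most later results for models with independent contacts assume finitely many types [5, 7], or a kernel of rank one [8, 14]. Related models are treated in [1] and [3]. The closest work is that of Ma and Sun [10]. They prove Hilbert space central limit theorems for the giant component of the random graphs of [6], when the kernel is symmetric and either bounded on a countable space or smooth on a closed manifold. They point out that their estimates need boundedness and do not reach general type spaces. For infinite-variance degrees, Nogawa and Hasegawa [15] give numerical and heuristic evidence of non-Gaussian limits on related networks.

Here the types are sampled from an arbitrary probability space. Theorem 5.5 shows that, under two integrability conditions on the kernel, the fluctuations of the final size are those of an explicit sum of independent terms. It has the following consequences.

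- A central limit theorem holds for every irreducible, supercritical kernel in $L^2$, symmetric or not, and every square-integrable statistic with values in a Hilbert space (Corollary 5.6). This contains the results of [10] for independent types. It fails for a kernel that lies in every $L^p$ with $p<2$ (Section 6).
- On the mixed Bernoulli graph the limit is Gaussian whenever $\mathbb E[D^2]<\infty$, and $\alpha$-stable when $D$ has tail index $\alpha\in(1,2)$. This answers Neal's question (Section 7.2).
- The theorem covers singular kernels of infinite rank, including those of the uniformly grown graph and of preferential attachment type (Section 7.3).

Some features of earlier work are not covered. We do not treat arbitrary deterministic type sequences [8, 10] or process limits [5, 8]. Also, the contact probabilities may depend on the population size only as in (2.2), whereas [10] and [13] allow other perturbations.

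The proof uses Sellke's thresholds [17] and, like [16], [13] and [10], linearizes the final size equation. After Poissonization the infected individuals are the points in a stopping set (cf. [18]), so the noise is a martingale. The main new step is Lemma 5.3, which bounds the nonlinear remainder through a convex functional of the relative error in the infection pressure. It requires neither smoothness nor second moments.

Section 2 describes the model and its Poisson version. Section 3 proves a law of large numbers, and Section 4 treats the start of the epidemic. The main theorem is in Section 5. Section 6 shows that its hypotheses cannot be dropped, and Section 7 gives applications.

**2. The model and its construction.** Let $(S,\mu)$ be a probability space, partitioned into groups $S_1,\dots,S_m$ with $\pi_k=\mu(S_k)>0$. Unmarked integrals are with respect to $\mu$, and relations between functions hold almost everywhere. The letters $C$ and $c$ denote positive constants.

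Group $k$ has $N_k$ initial susceptibles and $\ell_k$ initial infectives, where

$$N_k=n\pi_k+O(\sqrt n),\qquad \ell_k=n\pi_k\zeta_k+o(\sqrt n),\qquad \sum_k\ell_k\ge1. \tag{2.1}$$

The types $x_i$ are independent, with law $\mu(\cdot\mid S_k)$ in group $k$. Thus $m=1$ gives independent, identically distributed types. Let $\zeta$ and $\zeta_n$ be the functions equal on $S_k$ to $\zeta_k$ and $\ell_k/(n\pi_k)$, respectively. Put $\varepsilon_n=\max|\zeta_n-\zeta|=o(n^{-1/2})$.

Given the types, an infective of type $x$ contacts each individual of type $y$ independently with probability $p_n(x,y)$. Any random infectivity is regarded as part of the type. We assume that there is a measurable kernel $\kappa:S^2\to[0,\infty)$ with

$$np_n\le\kappa,\qquad np_n\to\kappa\ \text{ pointwise},\qquad \iint\kappa<\infty. \tag{2.2}$$

The *standard choices* of $p_n$ are $1-e^{-\kappa/n}$, $\min(1,\kappa/n)$ and $\kappa/(n+\kappa)$. Write

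$$Ku(x)=\int\kappa(x,y)u(y)\,\mu(dy),\qquad K^*u(y)=\int u(x)\kappa(x,y)\,\mu(dx).$$

We assume that $\kappa$ is *irreducible* in the following sense, which permits noninfectious types. First, $K^*1>0$, and $\int_{S_k}K1>0$ for each $k$. Second, if $\kappa=0$ on $B\times B^c$, then either $\mu(B)=1$ or $\kappa=0$ on $B\times S$.

Let $K^{(h)}$ be the operator on $L^2(\mu)$ with kernel $\kappa\wedge h$, and let $R$ be the supremum over $h$ of its spectral radius. Then $R$ is the spectral radius of $K$ if $\kappa\in L^2$, and $R=\|K\|$ if $\kappa$ is symmetric. We assume that the epidemic is *supercritical*, meaning that $\zeta\not\equiv0$ or $R>1$.

Let $\mathcal H$ be a separable Hilbert space with norm $|\cdot|$. For $f:S\to\mathcal H$, let $T_n(f)$ be the sum of $f(x_j)$ over the initial susceptibles who are eventually infected. The final size is $T_n=T_n(1)$.

To construct the epidemic, give each susceptible $j$ an independent uniform threshold $U_j\in[0,1]$. Process the infectives one at a time in order of infection, breaking ties at random. If their types are $y_1,y_2,\dots$, put

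$$Q_t(y)=\prod_{s\le t}\{1-p_n(y_s,y)\},\qquad \mathcal D_t=\{(y,u):u>Q_t(y)\}.$$

Individual $j$ is infected by step $t$ if $(x_j,U_j)\in\mathcal D_t$. This gives the correct conditional infection probabilities. The process is frozen when no unprocessed infective remains, and its final values are denoted by $Q$ and $\mathcal D$. Let $I$ be the set of all infectives, and $I_0$ the set of initial ones.

Let $\Pi=\sum_j\delta_{(x_j,U_j)}$, $\lambda=\mu\otimes\mathrm{Leb}$ and $\tilde\Pi=\Pi-n\lambda$. We write $\mathbb P$ for the law above. We write $\hat{\mathbb P}$ for the law under which $\Pi$ is instead a Poisson process of intensity $n\lambda$. Thus $\mathbb P$ is $\hat{\mathbb P}$ conditioned on the group sizes.

Let $\mathcal F_t$ record the initial types, the points in $\mathcal D_t$ and their order. The set $\mathcal D_t$ is $\mathcal F_{t-1}$-measurable. By induction, under $\hat{\mathbb P}$ and given $\mathcal F_t$, the points outside $\mathcal D_t$ form a Poisson process of intensity $n\lambda$. The same is true at the almost surely finite time when the epidemic ends.

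Errors will be measured with the increasing convex function $\Phi(t)=t^2/(1+t)$, $t\ge0$. It satisfies $\frac12\min(t,t^2)\le\Phi(t)\le\min(t,t^2)$ and

$$\Phi(ct)\le\max(c,c^2)\Phi(t),\qquad \Phi(s+t)\le\frac{\Phi(s)}{\vartheta}+\frac{\Phi(t)}{1-\vartheta}\quad(0<\vartheta<1). \tag{2.3}$$

If $0\le p_i\le\min(1,c_i)$, comparison with $e^{-\sum p_i}$ gives

$$-\sum_i\Phi(c_i)\le\prod_i(1-p_i)-e^{-\sum_ic_i}\le\sum_i(c_i-p_i). \tag{2.4}$$

LEMMA 2.1. *Let $F:S\times[0,1]\to\mathcal H$ be $\lambda$-integrable. Then*

$$\hat{\mathbb E}\,\Phi(|\tilde\Pi(F1_{\mathcal D})|)\le8n\,\hat{\mathbb E}\,\lambda(\Phi(|F|)1_{\mathcal D}). \tag{2.5}$$

*For $B=\mathcal D$ or $B=\mathcal D^c$, and $\varepsilon,\delta>0$,*

$$\hat{\mathbb P}\big(|\tilde\Pi(F1_B)|>\varepsilon,\ n\lambda(\Phi(|F|)1_B)\le\delta\big)\le8\delta/\Phi(\varepsilon). \tag{2.6}$$

PROOF. Put $F'=F1_{\{|F|\le1\}}$ and $F''=F-F'$. The increments of $\tilde\Pi(F'1_{\mathcal D_t})$ are, conditionally on the past, compensated Poisson integrals. Hence

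$$\hat{\mathbb E}|\tilde\Pi(F'1_{\mathcal D})|^2=n\hat{\mathbb E}\lambda(|F'|^21_{\mathcal D}),\qquad \hat{\mathbb E}|\tilde\Pi(F''1_{\mathcal D})|\le2n\hat{\mathbb E}\lambda(|F''|1_{\mathcal D}).$$

Now (2.5) follows from $\Phi(s+t)\le2s^2+2t$.

For (2.6) with $B=\mathcal D$, stop just before the predictable process $n\lambda(\Phi(|F|)1_{\mathcal D_t})$ exceeds $\delta$, and apply the same bound and Markov's inequality. For $B=\mathcal D^c$, apply them conditionally on $\mathcal F_\infty$. $\square$

The same splitting shows that $\mathbb E\Phi(|\sum(X_i-\mathbb EX_i)|)\le8\sum\mathbb E\Phi(|X_i|)$ for independent integrable $X_i$.

The next lemma transfers estimates from $\hat{\mathbb P}$ to $\mathbb P$. Put $\sigma^\circ=e^{-K^*(1+\zeta)}>0$. Let $\mathcal G$ be generated by $\mathcal F_\infty$ and the points of $\Pi$ in $\{(y,u):u>\sigma^\circ(y)\}$.

LEMMA 2.2. *Uniformly over $E\in\mathcal G$, we have $\mathbb P(E)\le C\hat{\mathbb P}(E)+o(1)$.*

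PROOF. Fix $y$ with $K^*1(y)<\infty$, and let $c_i=\kappa(x_i,y)/n$, with $i$ ranging over the whole population. In $\mathbb P$-probability, $\sum c_i\to K^*(1+\zeta)(y)$ and $\sum\Phi(c_i)\to0$. So (2.4) gives $(\sigma^\circ(y)-Q(y))^+\to0$. Hence, for some $c>0$, the event

$$\Omega_n=\Big\{\int_{S_k}\min(Q,\sigma^\circ)\ge c\text{ for all }k\Big\}\in\mathcal G$$

satisfies $\mathbb P(\Omega_n)\to1$.

Under $\hat{\mathbb P}$, given $\mathcal G$, the numbers of unrevealed points in the groups are independent Poisson variables. On $\Omega_n$ their means are at least $cn$, so the conditional probability that the group sizes equal $(N_k)$ is at most $Cn^{-m/2}$. By (2.1), the unconditional probability is at least $cn^{-m/2}$. Thus $\mathbb P(E\cap\Omega_n)\le C\hat{\mathbb P}(E)$. $\square$

**3. Law of large numbers for the final size.** The deterministic equation for the infection pressure is

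$$a=K^*(\zeta+1-e^{-a}). \tag{3.1}$$

Iteration from $K^*(\zeta+1)$ decreases to the maximal nonnegative solution, which dominates every subsolution. We denote it by $a$.

This solution is nonzero. If $\zeta\not\equiv0$, that follows from irreducibility. If $R>1$, we use the Krein–Rutman theorem: a positive compact operator on $L^2$ with spectral radius $\rho>0$ has a nonnegative eigenfunction with eigenvalue $\rho$. For large $h$, this gives a bounded eigenfunction of $(K^{(h)})^*$ with eigenvalue above 1, and a small multiple of it is a subsolution.

Every nonzero solution $a'$ is positive. Indeed, let $B=\{\zeta+a'>0\}$. Then $\kappa=0$ on $B\times\{a'=0\}$, but not on $B\times S$. Irreducibility gives $\mu(B)=1$, and then $K^*1>0$ gives $a'>0$.

Put

$$\sigma=e^{-a},\qquad\tau=1-\sigma,\qquad\bar\tau=\int\tau,\qquad r=\tau/a.$$

Then $\sigma<r$, $K^*\tau\le a$ and $1/(1+a)\le r\le2/(1+a)$. The following condition is assumed throughout Sections 3–5.

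CONDITION (A). *There is an integrable function $w\ge1$ such that the functions*

$$y\longmapsto\frac{\kappa(x,y)\,w(y)}{w(x)\{1+a(y)\}},$$

*indexed by $x$ outside a null set, are uniformly integrable.*

Corollary 5.6 shows that (A) holds for every $\kappa\in L^2$. Write $\|u\|_w=\operatorname{ess\,sup}|u|/w$. By (A), $C_0=\|K(rw)\|_w$ is finite, and

$$\omega(\delta):=\sup\Big\{\|K(rwu)\|_w:0\le u\le1,\ \int u\le\delta\Big\}\to0\qquad\text{as }\delta\to0. \tag{3.2}$$

LEMMA 3.1. *Let $0\le\phi<r$, and put $K_\phi u=K(\phi u)$. Then $\sum_{j\ge0}\|K_\phi^jw\|_w<\infty$. Moreover, $a$ is the only nonzero solution of (3.1).*

PROOF. Let $u_j=K_\phi^jw$. Since $\int\tau u_{j+1}=\int\phi u_jK^*\tau\le\int a\phi u_j$, telescoping gives

$$\sum_j\int(\tau-a\phi)u_j\le\int w.$$

As $\tau-a\phi>0$, it follows that $u_j\to0$ almost everywhere. For $\varepsilon>0$ we have $u_j\le\varepsilon w+\|u_j\|_w\,w1_{\{u_j>\varepsilon\}}$, so

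$$\|u_{j+1}\|_w\le C_0\varepsilon+\omega\big(\mu(u_j>\varepsilon)\big)\|u_j\|_w.$$

Therefore $\|u_j\|_w\to0$. These norms are submultiplicative, so they decay geometrically.

Let $a'$ be a nonzero solution. Put $u=e^{-a'}-e^{-a}\ge0$ and $\phi=\int_0^1e^{-sa-(1-s)a'}ds$. Then $\phi<r$ because $a'>0$, and $u=\phi(a-a')=\phi K^*u$. Thus $\int uw=\int uK_\phi^jw\to0$, so $u=0$. $\square$

The function $\sum_jK_\sigma^jw$ lies between $w$ and $Cw$. Replacing $w$ by it, we may assume that

$$K(\sigma w)\le\theta w\qquad\text{for some }\theta\in(0,1). \tag{3.3}$$

Define the realized pressure and its errors by

$$A=\frac1n\sum_{i\in I}\kappa(x_i,\cdot),\qquad\Delta=A-a,\qquad v=|\Delta|/a,\qquad Z=A-K^*(\zeta+1-Q).$$

Let $J$ and $J^*$ be defined like $K$ and $K^*$, using the kernel

$$j_n(x,y)=\kappa(x,y)-np_n(x,y)+\frac{\kappa(x,y)^2}{na(y)+\kappa(x,y)}. \tag{3.4}$$

Note that $0\le j_n\le2\kappa$ and $j_n\to0$. With $c_i=\kappa(x_i,\cdot)/n$ and $p_i=p_n(x_i,\cdot)$, set

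$$\xi=\frac1{na}\sum_{i\in I}j_n(x_i,\cdot)=\sum_{i\in I}\Big\{\frac{c_i-p_i}a+\Phi\Big(\frac{c_i}a\Big)\Big\}.$$

Let $q=\zeta_n+\hat{\mathbb E}(1-Q)$, so that $\hat{\mathbb E}\sum_{i\in I}u(x_i)=n\int qu$ for $u\ge0$. In particular, $\hat{\mathbb E}A=K^*q$ and $\hat{\mathbb E}\xi=J^*q/a$. Also,

$$nZ(y)=\tilde\Pi(\kappa(\cdot,y)1_{\mathcal D})+\sum_{i\in I_0}\{\kappa(x_i,y)-\mathbb E\kappa(x_i,y)\}+nK^*(\zeta_n-\zeta)(y).$$

Divide by $na(y)$, and apply (2.5) and its analogue for independent sums. This gives

$$\hat{\mathbb E}\{\Phi(|Z|/a)+\xi\}\le C(J^*q+\varepsilon_nK^*1)/a. \tag{3.5}$$

A *major outbreak* is the event $\mathcal M_n=\{T_n\ge n\bar\tau/2\}$. We say that $X_n=o_p(b_n)$ on an event if this holds after multiplying $X_n$ by the indicator of the event.

LEMMA 3.2. *The following hold under both $\hat{\mathbb P}$ and $\mathbb P$. On $\mathcal M_n$,*

$$\int\{\min(1,v)+|Q-\sigma|\}=o_p(1)\quad\text{and}\quad T_n/n-\bar\tau=o_p(1).$$

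*On $\mathcal M_n^c$, both $\int(1-Q)$ and $T_n/n$ are $o_p(1)$. If $\zeta\not\equiv0$, the probability of $\mathcal M_n$ tends to 1.*

PROOF. By Lemma 2.2 we may work under $\hat{\mathbb P}$. The right side of (3.5) tends to zero almost everywhere, and (2.4) gives $|Q-e^{-A}|\le(a+a^2)\xi$. Hence $Z$ and $Q-e^{-A}$ tend to zero in probability, in the metric of convergence in measure.

Consider any deterministic sequence of pairs $(A,Q)$, with $A\ge0$ and $0\le Q\le1$, along which these two errors tend to zero in measure. On a subsequence, $Q$ converges weakly in $L^2$ to some $Q'$, and hence against every integrable function. Then $A\to A'=K^*(\zeta+1-Q')$ in measure. It follows that $Q\to e^{-A'}$ in measure, so $Q'=e^{-A'}$ and $A'$ solves (3.1).

Thus the distance from the random function $A$ to the set of solutions tends to zero in probability. That set is $\{a\}$ if $\zeta\not\equiv0$, and $\{0,a\}$ otherwise. Finally, $T_n=n\int(1-Q)+O_p(\sqrt n)$ by (2.5). $\square$

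**4. The early stages of the epidemic.** In this section $\zeta\equiv0$, so $R>1$. We show that a major outbreak has probability bounded away from zero, and that conditioning on it does not affect the limit laws we need. The first proof uses an exponential martingale, in the spirit of the Wald identity of [2].

LEMMA 4.1. *There are a set $G$ of positive measure and $c>0$ such that the number $\Gamma_n$ of infectives with type in $G$ satisfies, for every $z$,*

$$\limsup_n\hat{\mathbb P}(\Gamma_n\ge z,\ \mathcal M_n^c)\le e^{-cz}.$$

PROOF. Choose $h$ and a bounded nonzero $\varphi\ge0$ with $K^{(h)}\varphi=\rho\varphi$ and $\rho>1$. On $G=\{\varphi>\varepsilon\}$,

$$K^{(h)}(\varphi1_G)\ge\{\rho-h\mu(0<\varphi\le\varepsilon)\}\varphi,$$

and the factor in braces exceeds 1 for small $\varepsilon$. So a small multiple $\psi$ of $\varphi1_G$ satisfies $K^{(h)}(1-e^{-\psi})\ge\psi+4c$ on $G$, for some $c>0$.

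By Egorov's theorem, we can remove a set of arbitrarily small measure from $G$ so that $\int(\kappa\wedge h-np_n)^+(x,y)\,\mu(dy)\to0$ uniformly in $x\in G$. Set $\psi=0$ on the removed set. If that set is small enough, then

$$K^{(h)}(1-e^{-\psi})\ge\psi+3c\quad\text{on }G. \tag{4.1}$$

Let $n$ be large. On the event $\{\int(1-Q)\le c/h\}$, every step $t$ satisfies

$$n\int Q_{t-1}\,p_n(y_t,\cdot)(1-e^{-\psi})\ge\psi(y_t)+c1_G(y_t).$$

On this event, the mean-one martingale

$$\exp\{n\lambda((1-e^{-\psi})1_{\mathcal D_t})-\Pi(\psi1_{\mathcal D_t})\}$$

therefore ends at a value of at least $e^{c\Gamma_n}$. Apply Markov's inequality and Lemma 3.2. $\square$

Suppose that $(\ell_k)$ is fixed. Start a branching process from the initial infectives, in which the children of type $x$ form a Poisson process of intensity $\kappa(x,y)\mu(dy)$. Let $\Gamma$ count its individuals with type in $G$. Let $\Gamma^{(t)}$ count those found in the first $t$ steps of a breadth-first exploration, so that $\Gamma^{(t)}\uparrow\Gamma$. Let $E_{t,z}\in\mathcal F_t$ be the event that the epidemic has at least $z$ infectives with type in $G$ by step $t$.

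LEMMA 4.2. *If $(\ell_k)$ is fixed, then $\mathbb P(\mathcal M_n)\to\Pr(\Gamma=\infty)>0$ and*

$$\lim_{z\to\infty}\limsup_{t\to\infty}\limsup_{n\to\infty}\mathbb P(\mathcal M_n\triangle E_{t,z})=0. \tag{4.2}$$

*If $\sum_k\ell_k\to\infty$, then $\mathbb P(\mathcal M_n)\to1$.*

PROOF. Under $\hat{\mathbb P}$, the types infected at step $t$ have intensity $nQ_{t-1}p_n(y_t,\cdot)\le\kappa(y_t,\cdot)$. The epidemic can thus be obtained by thinning the branching process. By dominated convergence, the probability of any deletion in the first $t$ steps tends to zero. On $\mathcal M_n$ we have $\Gamma_n/n\to\int_G\tau>0$ in probability, by Lemma 3.2 and (2.5). Hence

$$\hat{\mathbb P}(\mathcal M_n\setminus E_{t,z})\le\Pr(\Gamma^{(t)}<z\le\Gamma)+o(1).$$

Together with Lemmas 4.1 and 2.2, this proves (4.2).

On $\mathcal F_t$, the density of $\mathbb P$ with respect to $\hat{\mathbb P}$ is

$$\prod_k\frac{\Pr(\mathrm{Po}(n\pi_k-s_k)=N_k-s_k')}{\Pr(\mathrm{Po}(n\pi_k)=N_k)},$$

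where $s_k=n\int_{S_k}(1-Q_t)$ and $s_k'$ is the number of revealed points in group $k$. Both are tight under $\hat{\mathbb P}$, so the density tends to 1 in $\hat{\mathbb P}$-probability. Therefore, under $\mathbb P$ too, the types found in the first $t$ steps converge in total variation to those of the branching process. With (4.2), this gives $\mathbb P(\mathcal M_n)\to\Pr(\Gamma=\infty)$.

Let $s(x)$ be the probability that $\Gamma=\infty$ for a single ancestor of type $x$. By (4.1), $1-e^{-\psi}$ is a subsolution of the survival equation for the process restricted to $G$. Hence $s\ge1-e^{-\psi}>0$ on $G$. Since $s=1-e^{-Ks}$, irreducibility applied to $\{s=0\}$ gives $s>0$ on $\{K1>0\}$. So an ancestor from any group has a positive chance of giving $\Gamma=\infty$. The last assertion follows because adding initial infectives cannot decrease $T_n$. $\square$

LEMMA 4.3. *Let $(\ell_k)$ be fixed, let $|F(y,u)|\le Cw(y)$, and let $b_n\to\infty$. If $\tilde\Pi(F)/b_n$ converges in distribution under $\mathbb P$, it has the same limit under $\mathbb P(\cdot\mid\mathcal M_n)$.*

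PROOF. Fix $t$. Given $\mathcal F_t$, the unrevealed points of group $k$ are independent, with law $\lambda$ conditioned on $(S_k\times[0,1])\setminus\mathcal D_t$. Generate them by rejection from an independent sequence with law $\lambda(\cdot\mid S_k\times[0,1])$. Let $\Pi'$ consist of the first $N_k$ terms of each sequence. It has the law of $\Pi$ and is independent of $\mathcal F_t$.

The two configurations differ in three ways:

1. There are the points of $\Pi$ in $\mathcal D_t$, whose types converge in total variation.
2. There are the points of $\Pi'$ in $\mathcal D_t$. Their types have conditional mean measure at most $2\sum_{s\le t}\kappa(y_s,y)\mu(dy)$ for large $n$.
3. There are terms of the $k$th sequence whose indices are within $O_p(1)$ of $N_k$.

In each case, the number of points and their $w$-values are tight. Thus $\Pi(F)-\Pi'(F)=O_p(1)$, and $\tilde\Pi(F)/b_n$ is asymptotically independent of $E_{t,z}$. Now apply Lemma 4.2. $\square$

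**5. Limit theorems for the final size.** The error in linearizing the epidemic will be controlled by

$$\beta_n=n\iint(\zeta+\tau)(x)\,j_n(x,y)\,r(y)w(y)\,\mu(dx)\mu(dy). \tag{5.1}$$

Replacing $w$ by a comparable function, as in (3.3), does not change the order of $\beta_n$. We first bound the noise, then the nonlinear remainder, and then identify the linear term.

LEMMA 5.1. *We have*

$$n\,\hat{\mathbb E}\int\tau w\{\Phi(|Z|/a)+\xi\}\le C\beta_n+o(\sqrt n).$$

PROOF. Let $\gamma_n=J(rw)$. Then $\gamma_n\le2C_0w$ and $\gamma_n\to0$ almost everywhere. By (3.5), it suffices to prove the stated bound for $n\int q\gamma_n$.

Put $d=\varepsilon_n+(\hat{\mathbb E}(1-Q)-2\tau)^+$, so that $q\le2(\zeta+\tau)+d$. Then

$$n\int q\gamma_n\le2\beta_n+2C_0n\int wd. \tag{5.2}$$

On $\{a\le1\}$, (2.4) and (2.3) give

$$1-Q\le1-e^{-A}+a\xi\le\tau+\sigma(A-a)+a\xi.$$

On this set $r\ge1/2$. Since also $K^*q\le2a+K^*d$ and $\sigma a\le\tau$, taking expectations gives

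$$\hat{\mathbb E}(1-Q)\le2\tau+\sigma K^*d+2rJ^*q.$$

This also holds on $\{a>1\}$, where $2\tau>1$. Hence

$$d\le\varepsilon_n+4rJ^*(\zeta+\tau)+\sigma K^*d+2rJ^*d. \tag{5.3}$$

Let $w_n=w+2\gamma_n/\theta$, so that $w\le w_n\le Cw$. By (3.3) and (3.2),

$$K(\sigma w_n)+2J(rw_n)\le\theta w_n+(10/\theta)K(r\gamma_n)\le(\theta+o(1))w_n,$$

where the $o(1)$ is uniform on $S$. Integrate (5.3) against $w_n$. Since $d$ is bounded, the last two terms can be absorbed into the left side for large $n$. This gives $\int wd\le C(\varepsilon_n+\beta_n/n)$, which we substitute in (5.2). $\square$

Define the remainder $\Theta=\sigma-Q-\sigma\Delta$. By (3.1) and the definition of $Z$,

$$\Delta=Z+K^*(\sigma\Delta)+K^*\Theta. \tag{5.4}$$

LEMMA 5.2. *For an absolute constant $C$, $|\Theta|\le C\tau\{\Phi(v)+\xi\}$.*

PROOF. We have $1-Q\le\min(1,A)\le2(1+v)\tau$ and $\sigma|\Delta|\le\tau v$. Thus $|\Theta|\le(2+3v)\tau$, which suffices if $v\ge1/4$ or $\xi\ge1/4$.

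Otherwise, $A'=\sum p_i$ satisfies $A\ge A'\ge A-a\xi\ge a/2$. Also every $c_i\le5a/4$, so $\sum c_i^2\le3a^2\xi$. Consequently,

$$|\sigma-e^{-A}-\sigma\Delta|\le a^2e^{-a/2}v^2,\qquad |e^{-A}-e^{-A'}|\le ae^{-a/2}\xi,$$

and, by telescoping the product,

$$|e^{-A'}-Q|\le\sum_i\tfrac12p_i^2e^{-A'+p_i}\le6a^2e^{-a/2}\xi.$$

Add these bounds, and use $(a+a^2)e^{-a/2}\le C\tau$ and $v^2\le2\Phi(v)$. $\square$

LEMMA 5.3. *Suppose that $\sqrt n=O(b_n)$ and $\beta_n=o(b_n)$. Under $\hat{\mathbb P}$, on $\mathcal M_n$,*

$$n\int\tau w\{\Phi(v)+\xi\}=o_p(b_n).$$

PROOF. By (5.4) and Lemma 5.2,

$$v\le\frac{K^*(\sigma av)}a+\frac{|Z|+CK^*(\tau\Phi(v))+CK^*(\tau\xi)}a.$$

For each $y$, the measure $\tau(x)\kappa(x,y)\mu(dx)/a(y)$ has mass at most 1. So does the smaller measure with $\sigma a$ in place of $\tau$. Since $\Phi$ is convex and $\Phi(0)=0$, Jensen's inequality applies to both.

Choose $\vartheta\in(\theta,1)$ and $\delta>0$ with $\theta/\vartheta+\delta C_0<1$. Put $u=a\Phi(v)$ and $\bar v=v/(1+v)$, and note that $\Phi(\Phi(v))=\Phi(\bar vv)\le\bar v\Phi(v)$. Apply $\Phi$ to the last display. Then (2.3) and Jensen's inequality give

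$$u\le K^*(\phi u)+C_1\{a\Phi(|Z|/a)+K^*(\tau\xi)\},\qquad\phi=\sigma/\vartheta+C_1r\bar v+\delta r,$$

where $C_1$ depends only on $\vartheta$. The term $\delta r$ has been added so that $\delta r\le\phi\le Cr$.

Multiply by $\phi w$ and integrate to obtain

$$\int\phi wu\le\|K(\phi w)\|_w\int\phi wu+C\int\tau w\{\Phi(|Z|/a)+\xi\}.$$

The left side is finite, because $u\le A+a$ and $\int rwA\le C_0n^{-1}\sum_{i\in I}w(x_i)$. Moreover,

$$\|K(\phi w)\|_w\le\theta/\vartheta+\delta C_0+C_1\omega\Big(\int\bar v\Big).$$

The last term is $o_p(1)$ on $\mathcal M_n$, by Lemma 3.2. Thus on $\mathcal M_n$, outside an event of vanishing probability,

$$\delta\int\tau w\Phi(v)\le\int\phi wu\le C\int\tau w\{\Phi(|Z|/a)+\xi\}.$$

Lemma 5.1 completes the proof. $\square$

Let $f:S\to\mathcal H$ be measurable with $|f|\le Cw$. By Lemma 3.1, $g=\sum_{j\ge0}K_\sigma^jf$ satisfies

$$g=f+K(\sigma g),\qquad|g|\le Cw. \tag{5.5}$$

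Thus $g(x)$ is the expected sum of $f$ over a branching process with kernel $\kappa(x,y)\sigma(y)$, started from $x$. For symmetric kernels this is the dual process of [6]. Put

$$Y_n=\sum_{i\in I_0}(g-f)(x_i)-n\int\zeta(g-f).$$

LEMMA 5.4. *We have the exact identity*

$$T_n(f)-n\int\tau f=\tilde\Pi(g1_{\mathcal D})+Y_n+n\int g\Theta. \tag{5.6}$$

PROOF. Since $T_n(g)=\Pi(g1_{\mathcal D})$,

$$T_n(g)-n\int\tau g=\tilde\Pi(g1_{\mathcal D})+n\int g\sigma\Delta+n\int g\Theta.$$

By (5.5), $n\int g\sigma A=\sum_{i\in I}(g-f)(x_i)$ and $\int g\sigma a=\int(\zeta+\tau)(g-f)$. Hence

$$n\int g\sigma\Delta=Y_n+T_n(g-f)-n\int\tau(g-f).$$

Substitution gives (5.6). $\square$

Let $\mathcal D^*=\{(y,u):u>\sigma(y)\}$ and $\eta_j=1\{U_j>\sigma(x_j)\}$. Define

$$L_n(f)=\tilde\Pi(g1_{\mathcal D^*})+Y_n=\sum_jg(x_j)\eta_j-n\int\tau g+Y_n,$$

where $j$ runs over the initial susceptibles. Under $\mathbb P$, this is a sum of independent terms.

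THEOREM 5.5. *Consider an irreducible, supercritical epidemic satisfying (2.1), (2.2) and (A). Then $\liminf\mathbb P(\mathcal M_n)>0$. Let $|f|\le Cw$, and let $b_n$ satisfy*

$$\sqrt n=O(b_n),\qquad n\int\tau\,\Phi(|g|/b_n)=O(1),\qquad\beta_n=o(b_n). \tag{5.7}$$

*Then, on $\mathcal M_n$,*

$$T_n(f)-n\int\tau f=L_n(f)+o_p(b_n). \tag{5.8}$$

*If $L_n(f)/b_n$ converges in distribution, then $\{T_n(f)-n\int\tau f\}/b_n$, conditioned on $\mathcal M_n$, has the same limit.*

PROOF. We first work under $\hat{\mathbb P}$, on $\mathcal M_n$. By Lemmas 5.2 and 5.3, the last term of (5.6) is $o_p(b_n)$. It remains to replace $\mathcal D$ by $\mathcal D^*$.

For every $\varepsilon>0$,

$$|Q-\sigma|\le\tau v+|\Theta|\le\varepsilon\tau+C_\varepsilon\tau\{\Phi(v)+\xi\}.$$

Since $\Phi(|g|/b_n)\le Cw/b_n$, it follows that

$$n\lambda\big(\Phi(|g|/b_n)1_{\mathcal D\triangle\mathcal D^*}\big)\le\varepsilon n\int\tau\Phi(|g|/b_n)+\frac{C_\varepsilon n}{b_n}\int\tau w\{\Phi(v)+\xi\}.$$

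By (5.7) and Lemma 5.3, the left side is $o_p(1)$. Apply (2.6) with $F=g(1-1_{\mathcal D^*})/b_n$ and $B=\mathcal D$, and again with $F=g1_{\mathcal D^*}/b_n$ and $B=\mathcal D^c$. This gives

$$\tilde\Pi(g1_{\mathcal D})=\tilde\Pi(g1_{\mathcal D^*})+o_p(b_n), \tag{5.9}$$

and proves (5.8) under $\hat{\mathbb P}$. Since $\sigma\ge\sigma^\circ$, both $T_n(f)$ and $L_n(f)$ are $\mathcal G$-measurable, as is $\mathcal M_n$. So Lemma 2.2 gives (5.8) under $\mathbb P$.

If $\zeta\not\equiv0$ or $\sum\ell_k\to\infty$, then $\mathbb P(\mathcal M_n)\to1$ and the other assertions follow. If $(\ell_k)$ is fixed, then $Y_n=O_p(1)$, and they follow from Lemmas 4.2 and 4.3. Every subsequence has a further subsequence of one of these kinds. $\square$

For the two corollaries, we keep irreducibility, supercriticality, (2.1) and (2.2). We also assume that $N_k=n\pi_k+o(\sqrt n)$, and that

$$\kappa-np_n\le\bar\kappa^2/n\qquad\text{for some kernel }\bar\kappa\ge\kappa. \tag{5.10}$$

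The standard choices satisfy (5.10) with $\bar\kappa=\kappa$. Under (5.10),

$$j_n(x,y)\le\min\big\{2\kappa(x,y),\ \bar\kappa(x,y)^2(1+1/a(y))/n\big\}. \tag{5.11}$$

Let $X_k$ have law $\mu(\cdot\mid S_k)$. Given $X_k$, let $\eta$ be Bernoulli with mean $\tau(X_k)$.

COROLLARY 5.6. *Suppose that $\bar\kappa\in L^2(\mu\otimes\mu)$. Then (A) holds. For every $f\in L^2(\mu;\mathcal H)$, conditionally on $\mathcal M_n$, the variable $n^{-1/2}\{T_n(f)-n\int\tau f\}$ converges to a centered Gaussian law. For real $f$, its variance is*

$$\sum_{k=1}^m\pi_k\big\{\operatorname{var}(g(X_k)\eta)+\zeta_k\operatorname{var}((g-f)(X_k))\big\}. \tag{5.12}$$

*When $m=1$ and $\zeta=0$, this equals $\int\tau g^2-(\int\tau g)^2$.*

PROOF. Take $w(x)=1+|f(x)|+\|\kappa(x,\cdot)\|_2$, which lies in $L^2$. Then $K(w1_B)\le\|w1_B\|_2\,w$ for every $B$, which proves (A).

Let $s(y)=\|\bar\kappa(\cdot,y)\|_2$. By (5.11), $K^*(\zeta+\tau)=a$ and $r\le2/(1+a)$,

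$$\frac{\beta_n}{\sqrt n}\le C\int w\min\Big\{\sqrt n\,a,\ \frac{s^2}{\sqrt n\,a}\Big\}.$$

The integrand tends to zero and is at most $ws\in L^1$. Thus $\beta_n=o(\sqrt n)$. Since $g\in L^2$, (5.7) holds with $b_n=\sqrt n$. The classical central limit theorem in $\mathcal H$ applies to $L_n(f)$. $\square$

COROLLARY 5.7. *Suppose that (A) holds, that $|f|\le Cw$, and that for some $p\in(1,2)$,*

$$\iint\bar\kappa(x,y)^p\Big(1+\frac1{a(y)}\Big)^{p-1}\frac{w(y)}{1+a(y)}\,\mu(dx)\mu(dy)<\infty. \tag{5.13}$$

*Then $\beta_n=o(n^{2-p})$, and the following hold.*

(i) *If $p=3/2$ and $w\in L^2$, the Gaussian limit of Corollary 5.6 holds for $f$.*

(ii) *Let $m=1$ and $\zeta=0$, and let $f$ be real. Suppose that the centered sum of $n$ independent copies of $g(X_1)\eta$, divided by $b_n$, converges to a nondegenerate stable law of index $\alpha\in(1,2]$. If $p>2-1/\alpha$, then $\{T_n(f)-n\int\tau f\}/b_n$, conditioned on $\mathcal M_n$, converges to that law.*

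PROOF. By (5.11), $n^{p-1}j_n$ tends to zero and is at most $2\bar\kappa^p(1+1/a)^{p-1}$. Dominated convergence gives the bound on $\beta_n$, and (i) follows.

In (ii), the theory of domains of attraction ([9], Section XVII.5) gives $b_n=n^{1/\alpha+o(1)}$, $\sqrt n=O(b_n)$ and $n\mathbb E\Phi(|g(X_1)\eta|/b_n)=O(1)$. So (5.7) holds. Finally, $Y_n=o_p(\sqrt n)$ because $\ell_1=o(\sqrt n)$. $\square$

Since $2-1/\alpha<\alpha$, it is enough in (ii) that (5.13) hold for all $p\in(1,\alpha)$.

**6. Sharpness of the hypotheses.** In both examples below, $m=1$, there is one initial infective, $f=1$ and $p_n=1-e^{-\kappa/n}$. The kernel is symmetric and irreducible, with $2\le K1\le2.1$.

The constant $3/2$ is then a subsolution of (3.1). Hence $3/2\le a\le2.1$ and $K\sigma\le1/2$, so $1\le g\le2$. Given a bounded $g$, the proofs of Lemmas 2.1, 2.2 and 5.4 do not use (A). Here $Q=e^{-A}$, so $\Theta=-\sigma(e^{-\Delta}-1+\Delta)\le0$. Thus (5.6) gives

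$$T_n-n\bar\tau\le\tilde\Pi(g1_{\mathcal D})+1-cn\,\mu(|\Delta|\ge1/2),\qquad\tilde\Pi(g1_{\mathcal D})=O_p(\sqrt n). \tag{6.1}$$

6.1. *The exponent 2 in Corollary 5.6.* Let $S=\{1,2,\dots\}$ and $\mu\{k\}=2^{-k}$. Put $\kappa(k,k)=2^{k+1}$, put $\kappa(1,k)=\kappa(k,1)=8^{-k}$ for $k\ge2$, and put $\kappa=0$ otherwise. Then $\kappa\in L^p$ for every $p<2$.

Let $k_n=\lceil\frac13\log_2n\rceil$. The expected number of contacts from type 1 to types $k\ge k_n$ is $O(n16^{-k_n})=o(1)$. So, with probability tending to 1, none of these types is infected, and $A\le1$ on all of them. They have measure at least $n^{-1/3}$. By (6.1), $T_n\le n\bar\tau-cn^{2/3}$ with probability tending to 1.

Hence Corollary 5.6 is false if $L^2$ is replaced by $\bigcap_{p<2}L^p$, even when the mean degrees are bounded.

6.2. *The condition $\beta_n=o(b_n)$.* Let $S$ be a circle with uniform measure. Let $\kappa(x,y)$ be proportional to $\operatorname{dist}(x,y)^{-s}$, where $1/2<s<1$, normalized so that $K1=2$. Condition (A) holds with $w=1$, and $\beta_n$ has exact order $n^{2-1/s}$. For $s<2/3$, Corollary 5.7(i) gives a centered Gaussian limit.

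Now let $s\ge2/3$. For a small $\delta>0$, we have $A\ge3$ within distance $\delta n^{-1/s}$ of each infective. Only $o_p(n)$ pairs of individuals lie within twice this distance of each other. So $\mu(|\Delta|\ge1/2)\ge cn^{1-1/s}$ on $\mathcal M_n$, outside an event of vanishing probability. Since $g$ is bounded, Lemma 3.2 and (2.6) still give (5.9) with $b_n=\sqrt n$. Therefore, on $\mathcal M_n$,

$$T_n-n\bar\tau\le L_n(1)-cn^{2-1/s}+o_p(\sqrt n).$$

The case $s=2/3$ shows that $\beta_n=o(b_n)$ cannot be weakened to $\beta_n=O(b_n)$. It also shows that the exponent $3/2$ in Corollary 5.7(i) cannot be lowered.

**7. Special cases.**

7.1. *Finitely many groups.* Give an individual of group $k$ the type $(k,\mathbf u)$, where $\mathbf u\in[0,\infty)^m$ is its random infectivity vector. Put $\kappa((k,\mathbf u),(l,\mathbf u'))=u_l$, take a standard $p_n$, and suppose that the mean matrix is irreducible. This is the setting of the Ball–Clancy and static graph examples in [13].

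If $\mathbf u$ has finite variance, Corollary 5.6 applies to $f=(1_{S_1},\dots,1_{S_m})$, and (5.12) reduces to the covariance in [13], Theorem 5.5. Since (2.1) allows deviations of order $\sqrt n$ in $N_k$, random group allocation is covered by conditioning on the group sizes.

A finite variance is not needed for the expansion. Condition (A) holds with $w=1+|\mathbf u|$, and (5.13) holds whenever $\mathbb E|\mathbf u|^p<\infty$. So if $\mathbb P(|\mathbf u|>x)=O(x^{-\alpha})$ for some $\alpha\in(1,2)$, then (5.8) holds with $b_n=n^{1/\alpha}$.

7.2. *The mixed Bernoulli random graph.* Each of $n$ individuals has a connectivity $D>0$ and, independently, a transmission probability $W\in[0,1]$. Individuals $i$ and $j$ are acquainted with probability $\min(1,D_iD_j/n)$. An infective $i$ contacts each acquaintance with probability $W_i$. There is one initial infective.

The exploration examines each pair at most once. So this is our model with type $(D,W)$ and

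$$p_n=W\min(1,DD'/n),\qquad\kappa=WDD',\qquad\bar\kappa=DD'.$$

Assume that $\mathbb ED<\infty$ and $1<\mathbb E[WD^2]\le\infty$. Restricting to bounded values of $D$ shows that $R>1$. For $f=1$, equations (3.1) and (5.5) give $a=tD$ and $g=1+\chi WD$, where $t>0$ and

$$t=\mathbb E[WD(1-e^{-tD})],\qquad\chi=\frac{\mathbb E[De^{-tD}]}{1-\mathbb E[WD^2e^{-tD}]}.$$

COROLLARY 7.1. *Condition on a major outbreak.*

(i) *If $\mathbb E[D^2]<\infty$, then $(T_n-n\bar\tau)/\sqrt n$ converges to a centered normal law with variance*

$$\mathbb E[(1+\chi WD)^2(1-e^{-tD})]-(\bar\tau+\chi t)^2.$$

(ii) *Suppose that $\mathbb P(D>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, and that $n\mathbb P(D>b_n)\to1$. Then $(T_n-n\bar\tau)/b_n$ converges to the mean-zero, spectrally positive $\alpha$-stable law whose Lévy measure gives mass $\chi^\alpha\mathbb E[W^\alpha]x^{-\alpha}$ to $(x,\infty)$.*

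PROOF. Part (i) is Corollary 5.6. For (ii), take $w=1+D$. The functions in (A) are bounded by $C(1+D')$, and (5.13) holds for every $p<\alpha$. Since $W$ is bounded and $\mathbb P(\eta=0\mid D,W)=e^{-tD}$,

$$\mathbb P(g\eta>x)\sim\chi^\alpha\mathbb E[W^\alpha]\,\mathbb P(D>x).$$

Now apply Corollary 5.7(ii). $\square$

7.3. *Giant components.* Let $\kappa$ and $p_n$ be symmetric, with $m=1$, $\zeta=0$ and $R>1$, and assume (A). Take $n$ vertices with independent types, and join each pair independently with probability $p_n$. Let $\mathcal C_n$ be the largest component.

COROLLARY 7.2. *Whenever Theorem 5.5 gives a conditional limit law for one initial infective and $n-1$ susceptibles, that law is also the limit of*

$$\frac1{b_n}\Big\{\sum_{i\in\mathcal C_n}f(x_i)-n\int\tau f\Big\}.$$

PROOF. The set of all infectives has the law of the union of the components of the initial infectives. By Lemma 3.2 and exchangeability, there are $\delta_n\to0$ such that, with probability tending to 1, every component has size within $n\delta_n$ of $0$ or $n\bar\tau$. Call components of the second kind large.

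As in [10], use a slowly growing set of initial infectives: take $\ell\to\infty$ with $\ell\delta_n\to0$ and $\ell=o(\sqrt n)$. With probability tending to 1, they meet every large component. By Lemmas 4.2 and 3.2, their components contain $n\bar\tau+o_p(n)$ vertices. So with probability tending to 1 there is exactly one large component.

Given the unlabeled typed graph, a single initial infective lies in $\mathcal C_n$ with probability $|\mathcal C_n|/n=\bar\tau+o_p(1)$. Conditioning on this event therefore changes the law of $\sum_{i\in\mathcal C_n}f(x_i)$ by $o(1)$ in total variation. The event differs from $\mathcal M_n$ with vanishing probability, and the initial infective contributes $O_p(1)$ to the sum. $\square$

Corollaries 5.6 and 7.2 contain Corollaries 2.2 and 2.6 of [10]. For the first, take $f(i)$ to be the $i$th coordinate vector in their weighted sequence space. For the second, take $f(x)=\delta_x$ in their Sobolev space.

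Finally, let $S=(0,1]$ with Lebesgue measure, take a standard $p_n$, and put

$$\kappa(x,y)=c\,(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1},\qquad0\le\gamma<1.$$

This is the kernel of the uniformly grown graph when $\gamma=0$ (see [6]). It is of preferential attachment type when $\gamma>0$ (see [12]). It never lies in $L^2$.

COROLLARY 7.3. *Suppose that $R>1$. Then $|\mathcal C_n|-n\bar\tau$ has a Gaussian limit on the scale $\sqrt n$ if $\gamma<1/2$, and on the scale $\sqrt{n\log n}$ if $\gamma=1/2$. If $\gamma>1/2$, it has a spectrally positive stable limit of index $1/\gamma$ on the scale $n^\gamma$.*

PROOF. Since $\kappa\ge c$, both $a$ and $\tau$ are bounded away from zero. Hence $a$ is comparable to $K1$.

Let $\gamma>0$. Then $a(y)$ is comparable to $y^{-\gamma}$, and we take $w(x)=x^{-\gamma}$. The bound

$$x^\gamma\kappa(x,y)\le c(y^{-\gamma}+y^{\gamma-1}) \tag{7.1}$$

proves (A). Condition (5.13) reduces to $\kappa\in L^p$, which holds for $p<\min(2,1/\gamma)$. For $\gamma<1/2$, Corollary 5.7(i) applies.

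For $\gamma\ge1/2$, take $f=1$ and note that $\sigma g$ is bounded. By (7.1) and dominated convergence,

$$x^\gamma g(x)\to c_*:=c\int_0^1y^{\gamma-1}\sigma(y)g(y)\,dy\in(0,\infty)\qquad\text{as }x\to0.$$

Also $\tau(x)\to1$, so $\mathbb P(g\eta>z)\sim(c_*/z)^{1/\gamma}$. Thus Corollary 5.7(ii) applies with $\alpha=1/\gamma$ and the stated scales.

For $\gamma=0$, $a(y)$ is comparable to $1+\log(1/y)$. Take $w(x)=x^{-1/4}$, for which $Kw\le6cw$. The functions in (A) have integral $O(1/\log(1/\varepsilon))$ over $(0,\varepsilon)$, and are uniformly bounded on $[\varepsilon,1]$. So (A) holds. The integral (5.13) with $p=3/2$ is at most $C\int_0^1y^{-3/4}dy$, so Corollary 5.7(i) applies.

In each case Corollary 7.2 completes the proof. $\square$
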